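\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hcentering,textwidth=138mm,top=25mm,bottom=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{priorresult}{Theorem}
\renewcommand{\thepriorresult}{\Alph{priorresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nzero}{\mathbb{N}_0}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[A short proof of the inverse Erd\H{o}s--Fuchs theorem]
{A short proof of the inverse Erd\H{o}s--Fuchs theorem for $k$-fold sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(k\ge3\), and let \(r_{kA}(h)\) be the number of ordered
\(k\)-tuples from \(A\) with sum \(h\). Guo and Yan showed that some
infinite set \(A\) of positive integers satisfies
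\[
 \sum_{h\le n}r_{kA}(h)=\Gamma(1+1/k)^k n+O_k\bigl(n^{(1-1/k)^2}\bigr).
\]
We give a short, self-contained proof by induction on the number of
summands. Up to an error that is small for every outcome of their
random construction, the discrepancy for \(j\) summands is a
martingale whose increments are controlled by the discrepancy for
\(j-1\) summands.
\end{abstract}
\maketitle

\section{Introduction}

Write \(\N\) for the set of positive integers and
\(\Nzero=\N\cup\{0\}\). Given \(A\subseteq\Nzero\) and an integer
\(k\ge2\), the representation function
\[
 r_{kA}(h)=\#\{(b_1,\ldots,b_k)\in A^k:b_1+\cdots+b_k=h\}
\]
counts ordered tuples whose entries need not be distinct. One asks how
closely \(\sum_{h\le n}r_{kA}(h)\) can follow a linear function of
\(n\). Erd\H{o}s and Fuchs found the following obstruction.

\begin{priorresult}[\cite{EF}]
No infinite set \(A\subseteq\Nzero\) and constant \(c>0\) satisfy
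\[
 \sum_{h\le n}r_{2A}(h)=cn+o\bigl(n^{1/4}(\log n)^{-1/2}\bigr).
\]
\end{priorresult}

The logarithm was removed by Jurkat (unpublished) and by Montgomery and
Vaughan \cite{MV}. For \(k\) summands, Tang \cite{Tang} excluded the
error \(o(n^{1/4})\), and Yan \cite{Yan} has recently excluded
\(o(n^{(1-1/k)^2})\).

Sets with a small error come from random constructions. For \(k=2\),
Ruzsa \cite{Ruzsa} reached \(O(n^{1/4}\log n)\) by squaring one random
point from each unit interval. Yang and Zhao gained a factor
\(\sqrt{\log n}\) by choosing the points in symmetric pairs, a device
known in numerical integration as antithetic sampling \cite{HM}.

\begin{priorresult}[{\cite[Theorem~1.1]{YZ}}]
Some infinite set \(A\subseteq\Nzero\) satisfies
\[
 \sum_{h\le n}r_{2A}(h)=\frac{\pi}{4}n+O\bigl(n^{1/4}\sqrt{\log n}\bigr).
\]
\end{priorresult}

Dai and Pan carried Ruzsa's method over to more summands. For a linear
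main term their result reads as follows.

\begin{priorresult}[{\cite[Theorem~1.1]{DP}}]
If \(k\ge3\), then some infinite set \(A\subseteq\Nzero\) and some
\(C>0\) satisfy
\[
 \sum_{h\le n}r_{kA}(h)=Cn+O_k\bigl(n^{1-(k+1)/k^2}\sqrt{\log n}\bigr).
\]
\end{priorresult}

Using the paired points, Guo and Yan obtained an error term that is
best possible by \cite{Yan}. Our purpose is to give a simpler proof of
their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{GY}}]\label{thm:main}
Let \(k\ge3\) be an integer. Some infinite set \(A\subseteq\N\)
satisfies both
\begin{equation}\label{eq:main}
 \sum_{h\le n}r_{kA}(h)=\Gamma\!\left(1+\frac1k\right)^kn
       +O_k\bigl(n^{(1-1/k)^2}\bigr)\qquad(n\to\infty)
\end{equation}
and
\begin{equation}\label{eq:density}
 \#(A\cap[1,X])=X^{1/k}+O(1)\qquad(X\ge1).
\end{equation}
\end{theorem}

The proof in \cite{GY} divides a \(k\)-dimensional body into boxes and
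applies the Hoeffding decomposition to the number of random points in
the body. The interaction terms are grouped by their two largest
indices and estimated by two nested martingales. This leaves a sum of
squares of numbers of boundary boxes, which requires a separate
geometric argument.

We keep the random set of \cite{GY} and replace these steps by one
recursion, \eqref{eq:recursion}, which comes from the binomial theorem
and links \(j\) summands to \(j-1\) summands. Put \(R=n^{1/k}\). Each
new summand costs a factor \(R^{1/2}\) in the random part of the
recursion, while the error we can afford grows by a factor
\(R^{1-1/k}\). For \(k\ge3\) the second factor is the larger, so an
induction on \(j\) succeeds.

The recursion is obtained by exchanging one block at a time, as in
Lindeberg's method \cite{Lindeberg}. Induction on the degree is also a
familiar way to prove moment bounds of Bonami's type \cite{Bonami} for
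multilinear forms in independent variables. Earlier forms of our three
lemmas are noted where they appear; each lemma is proved in full.

From now on \(k\ge3\) is fixed, and all implied constants depend on
\(k\) alone. We put \(u_+=\max(u,0)\) and, for a random variable \(Y\),
\(\|Y\|_p=(\E|Y|^p)^{1/p}\).

\section{The random construction}\label{sec:construction}

Let \(U_0,U_1,\ldots\) be independent and uniformly distributed on
\((0,1)\). Following \cite{YZ,GY}, set
\[
 \theta_{2m}=2m+U_m,\qquad \theta_{2m+1}=2m+2-U_m\qquad(m\in\Nzero),
\]
and let \(A\) consist of the integers
\(a_s=1+\lfloor\theta_s^k\rfloor\), \(s\in\Nzero\). From
\(s<\theta_s<s+1\) we get \(s^k<a_s\le(s+1)^k\). Hence the \(a_s\) are
distinct and positive, and \eqref{eq:density} holds for every outcome.

We count sums by convolving locally finite signed measures on
\([0,\infty)\). For such a measure \(\alpha\), write
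\(\alpha(t)=\alpha([0,t])\), with \(\alpha(t)=0\) for \(t<0\). Then
\[
 (\alpha*\beta)(t)=\int\alpha(t-x)\,d\beta(x)=\int\beta(t-x)\,d\alpha(x).
\]
The \(j\)-fold convolution is \(\alpha^{*j}\), and \(\alpha^{*0}\) is
the unit mass at \(0\).

Let \(\mu\) have a unit mass at each point \(\theta_s^k\). Thus
\(\mu^{*k}(t)\) counts the ordered tuples \((s_1,\ldots,s_k)\) with
\(\theta_{s_1}^k+\cdots+\theta_{s_k}^k\le t\). Since
\(\theta_s^k<a_s\le\theta_s^k+1\),
\begin{equation}\label{eq:rounding}
 \mu^{*k}(n-k)\le\sum_{h\le n}r_{kA}(h)\le\mu^{*k}(n).
\end{equation}

We compare \(\mu\) with the image \(\nu\) of Lebesgue measure on
\([0,\infty)\) under \(y\mapsto y^k\). For \(j\ge1\), Dirichlet's
volume formula states that
\begin{equation}\label{eq:volume}
 \nu^{*j}(t)=C_j\,t_+^{j/k},\qquad
 C_j=\frac{\Gamma(1+1/k)^j}{\Gamma(1+j/k)}.
\end{equation}
Indeed, scaling gives the power of \(t\), and
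\(\int e^{-x}\,d\nu^{*j}(x)=(\int_0^\infty e^{-y^k}dy)^j\) gives the
constant. In particular, \(\nu^{*k}(n)=C_kn\) is the main term in
\eqref{eq:main}.

Let \(\eta_m\) be the restriction of \(\mu-\nu\) to the block
\([(2m)^k,(2m+2)^k)\). It depends only on \(U_m\), and it has total
mass \(0\) and total variation \(4\). For a Borel function \(f\)
bounded on this block, the definitions give
\begin{equation}\label{eq:pair}
 \begin{gathered}
 \int f\,d\eta_m=q(U_m)-\int_0^1q(u)\,du,\\
 \text{where}\quad q(u)=f\bigl((2m+u)^k\bigr)+f\bigl((2m+2-u)^k\bigr).
 \end{gathered}
\end{equation}
We pass from \(\nu\) to \(\mu\) one block at a time, by setting
\[
 \mu_0=\nu,\qquad \mu_{m+1}=\mu_m+\eta_m .
\]
The measure \(\mu_m\) agrees with \(\mu\) below \((2m)^k\) and with
\(\nu\) from there on. It therefore depends only on
\(U_0,\ldots,U_{m-1}\), and \(0\le\mu_m\le\mu+\nu\).

For an integer \(n\ge1\), put
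\[
 R=n^{1/k},\qquad L=R^{1-1/k},\qquad\text{so that}\qquad
 L^{k-1}=n^{(1-1/k)^2}.
\]
The first two lemmas hold for every outcome. The first rests on the
disjointness of certain intervals, as does the treatment of repeated
indices in \cite[Lemma~2.2]{YZ} and \cite[Lemma~2.1]{GY}.

\begin{lemma}\label{lem:powers}
For \(1\le i\le j\le k\) and real \(t\le n\),
\[
 \sum_{m\ge0}\bigl|(\eta_m^{*i}*\mu_m^{*(j-i)})(t)\bigr|\ll R^{j-i}.
\]
\end{lemma}

\begin{proof}
The measure \(\eta_m^{*i}\) is concentrated on
\([i(2m)^k,i(2m+2)^k)\), with total mass \(0\) and total variation at
most \(4^i\). So the function \(\eta_m^{*i}(x)\) vanishes outside this
interval and has absolute value at most \(4^i\) inside it. For
different \(m\) the intervals are disjoint, whence
\(\sum_m|\eta_m^{*i}(x)|\le4^i\) for all \(x\). Put
\(\lambda=\mu+\nu\). As \(0\le\mu_m\le\lambda\), the sum in the lemma
is at most
\[
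 \int_{[0,n]}\sum_{m\ge0}|\eta_m^{*i}(t-x)|\,d\lambda^{*(j-i)}(x)
 \le4^i\lambda(n)^{j-i}\le4^i(2R+1)^{j-i}.\qedhere
\]
\end{proof}

The second lemma is the only place where the symmetry of the pairs
matters. Bounds of this kind are derived from second derivatives in
\cite[Lemma~3.3]{YZ} and \cite[Section~3]{GY}. Concavity alone is
enough.

\begin{lemma}\label{lem:linear}
For \(1\le d<k\) and real \(t\le n\),
\[
 \sum_{m\ge0}\bigl|(\eta_m*\nu^{*d})(t)\bigr|\ll L^d.
\]
\end{lemma}

\begin{proof}
We may assume \(t>0\). Put \(\rho=t^{1/k}\),
\(b=\lfloor\rho/2\rfloor\), and \(g(y)=(t-y^k)_+^{d/k}\) for
\(y\ge0\). The function \(g\) is nonincreasing and vanishes for
\(y\ge\rho\). On \([0,\rho]\) it is concave, being an increasing
concave function of the concave function \(t-y^k\). By
\eqref{eq:volume} and \eqref{eq:pair}, the \(m\)th term of the sum is
at most \(C_d\,\omega_m\), where
\[
 \omega_m=\max_{[0,1]}q_m-\min_{[0,1]}q_m,\qquad
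 q_m(u)=g(2m+u)+g(2m+2-u).
\]
We have \(\omega_m=0\) for \(m>b\), and \(\omega_b\le2g(2b)\). For
\(m<b\), concavity gives \(q_m(0)\le q_m(u)\le q_m(1)\), so
\[
 \omega_m=e_{2m+1}-e_{2m},\qquad\text{where}\quad e_s=g(s)-g(s+1).
\]
If \(b\ge1\), then \(0\le e_0\le e_1\le\cdots\le e_{2b-1}\), again by
concavity, and therefore \(\sum_{m<b}\omega_m\le e_{2b-1}\le g(2b-1)\).
Since \(2b-1>\rho-3\) and \(\rho\le R\), in all cases
\[
 \sum_{m\ge0}\omega_m\le3g\bigl((\rho-3)_+\bigr)
 \le3\bigl(3kR^{k-1}\bigr)^{d/k}\ll L^d.\qedhere
\]
\end{proof}

The last lemma is a classical moment bound; see \cite{DFJ}. A version
with a better constant is used in \cite[Lemma~2.3]{GY}. We need only
one fixed even moment, and the constant is irrelevant.

\begin{lemma}[Even moments of a martingale]\label{lem:moment}
Let \(p\ge2\) be an even integer and let \(B>0\). For \(0\le m<M\),
let \(X_m\) be a bounded real Borel function of \(U_0,\ldots,U_m\) with
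\(\E[X_m\mid U_0,\ldots,U_{m-1}]=0\) and \(\|X_m\|_p\le B\). Then
\[
 \Bigl\|\sum_{m<M}X_m\Bigr\|_p\le2^{p/2}B\sqrt M.
\]
\end{lemma}

\begin{proof}
We may take \(B=1\) and \(M\ge1\). Put \(S_m=\sum_{l<m}X_l\) and
\(K=\max_{m\le M}\|S_m\|_p\). There is nothing to prove if \(K<1\).
Otherwise expand \((S_m+X_m)^p\). The term linear in \(X_m\) has mean
zero, so H\"older's inequality gives
\[
 \E S_{m+1}^p-\E S_m^p
 =\sum_{i=2}^p\binom pi\E\bigl[S_m^{p-i}X_m^i\bigr]\le2^pK^{p-2}.
\]
Summing up to the index at which \(K\) is attained, we obtain
\(K^p\le2^pMK^{p-2}\), that is, \(K^2\le2^pM\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For \(1\le j\le k\) and \(M\in\Nzero\), let
\[
 D_{j,M}=\mu_M^{*j}-\nu^{*j}
\]
be the discrepancy for \(j\) summands after \(M\) blocks have been
exchanged. Expanding \(\mu_{m+1}^{*j}=(\mu_m+\eta_m)^{*j}\) by the
binomial theorem and telescoping, we find
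\begin{equation}\label{eq:binomial}
 D_{j,M}=\sum_{i=1}^j\binom ji\sum_{m<M}\eta_m^{*i}*\mu_m^{*(j-i)}.
\end{equation}
Let \(j\ge2\), and evaluate \eqref{eq:binomial} at a real \(t\le n\).
By Lemma~\ref{lem:powers}, the terms with \(i\ge2\) contribute
\(O(R^{j-2})\), and \(R^{j-2}\le R^{j-1-(j-1)/k}=L^{j-1}\). In the term
with \(i=1\), write \(\mu_m^{*(j-1)}=\nu^{*(j-1)}+D_{j-1,m}\). By
Lemma~\ref{lem:linear}, the part containing \(\nu^{*(j-1)}\)
contributes \(O(L^{j-1})\). Thus, uniformly over all outcomes,
\begin{equation}\label{eq:recursion}
 \begin{gathered}
 D_{j,M}(t)=jZ_{j,M}(t)+O(L^{j-1}),\\
 \text{where}\quad Z_{j,M}(t)=\sum_{m<M}(\eta_m*D_{j-1,m})(t).
 \end{gathered}
\end{equation}

Take \(p=12k\). We show by induction on \(j\), for \(1\le j\le k\),
that
\begin{equation}\label{eq:induction}
 \|D_{j,M}(t)\|_p\ll L^{j-1}
 \qquad\text{for all \(M\le R\) and all real \(t\le n\)}.
\end{equation}
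For \(j=1\), this is Lemma~\ref{lem:powers} with \(i=j=1\).

Let \(j\ge2\), and suppose that \eqref{eq:induction} holds for \(j-1\),
with bound \(B\ll L^{j-2}\). Fix \(M\le R\) and \(t\le n\). By
\eqref{eq:pair}, the \(m\)th term of \(Z_{j,M}(t)\) is
\(X_m=q(U_m)-\int_0^1q(u)\,du\), where
\[
 q(u)=D_{j-1,m}\bigl(t-(2m+u)^k\bigr)
     +D_{j-1,m}\bigl(t-(2m+2-u)^k\bigr).
\]
This is a bounded Borel function of \(u\) and
\(U_0,\ldots,U_{m-1}\) only. Since \(U_m\) is uniform and independent
of these variables, \(\E[X_m\mid U_0,\ldots,U_{m-1}]=0\). Jensen's
inequality, the same independence, and the induction hypothesis give
\[
 \E\Bigl|\int_0^1q(u)\,du\Bigr|^p\le\E|q(U_m)|^p
 =\int_0^1\E|q(u)|^p\,du\le(2B)^p,
\]
so \(\|X_m\|_p\le4B\). Lemma~\ref{lem:moment} now yields
\begin{equation}\label{eq:saving}
 \|Z_{j,M}(t)\|_p\ll R^{1/2}L^{j-2}\le R^{-1/6}L^{j-1},
\end{equation}
because \(L\ge R^{2/3}\) for \(k\ge3\). Together with
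\eqref{eq:recursion}, this completes the induction.

Finally, take \(j=k\), \(t=n\), and \(M=\lfloor R\rfloor\), and write
\(Y_n=Z_{k,M}(n)\). Since \(2M>R\), the measures \(\mu_M\) and \(\mu\)
agree on \([0,n]\), so \eqref{eq:recursion} becomes
\[
 \mu^{*k}(n)-C_kn=kY_n+O(L^{k-1}).
\]
By \eqref{eq:saving} and Markov's inequality,
\[
 \Prob\bigl(|Y_n|>L^{k-1}\bigr)\ll R^{-p/6}=n^{-2}.
\]
These probabilities have a finite sum over \(n\). By the first
Borel--Cantelli lemma, almost surely only finitely many of the events
occur. Hence, almost surely,
\[
 \mu^{*k}(n)=C_kn+O\bigl(n^{(1-1/k)^2}\bigr)
\]
for all large integers \(n\). Fix such an outcome. Applying this
estimate at \(n-k\) and at \(n\) in \eqref{eq:rounding} proves
\eqref{eq:main}, and \eqref{eq:density} was checked in
Section~\ref{sec:construction}.
\qed

\end{document}
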